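\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\bd}{\mathbf d}
\newcommand{\bw}{\mathbf w}
\newcommand{\br}{\mathbf r}
\newcommand{\bn}{\mathbf n}
\newcommand{\bs}{\mathbf s}
\newcommand{\tv}{\mathfrak T}
\newcommand{\Tc}{\mathcal T_c}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ch}{char}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title[Tensor product varieties in characteristic two]{The Canonical Basis of a Tensor Product Via Intersection Cohomology in Characteristic Two}
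\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Savage conjectured that the intersection cohomology complexes of the irreducible components of the $\mathfrak{sl}_2$ tensor product variety give Lusztig's canonical basis. We settle this conjecture for every coefficient field. It fails for generic $q$. At $q=1$ it holds for all products of two irreducible representations if and only if the coefficients have characteristic two. For two factors the canonical basis consists of the local Euler obstructions of the components, and the deviation of intersection cohomology from it is measured by the simple modules $D^{(i,i)}$ of the symmetric groups. A toric singularity shows that these descriptions do not extend to three factors.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper determines to what extent the canonical basis of a tensor product can be read from the singularities of the tensor product variety of Malkin \cite{Mal} and Nakajima \cite{Nak}. The irreducible components $\overline{Z_\bw}$ of that variety index the basis. For $U_q(\mathfrak{sl}_2)$, Savage \cite{Sav} realized $V_{d_1}\otimes\dots\otimes V_{d_k}$ as a space $\Tc(\bd)$ of functions on the variety, in which the canonical basis vector with index $\bw$ is a function $g_\bw$ supported on $\overline{Z_\bw}$. His construction uses the graphical calculus of \cite{FK}. He conjectured \cite[Conjecture~2.7.1]{Sav} that $g_\bw$ is a scalar multiple of the function recording the local intersection cohomology of $\overline{Z_\bw}$, and proposed this as a way to pass to other Lie algebras.

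For generic $q$ the conjecture fails for a simple reason, the normalizing powers of $q$ in $g_\bw$ (Proposition~\ref{prop:easy}). These disappear at $q=1$. There we prove the following.
\begin{enumerate}
\item For two factors, $g_\bw$ is MacPherson's local Euler obstruction of $\overline{Z_\bw}$.
\item For two factors, the local Euler characteristic of $\IC(\overline{Z_\bw},\kk)$ is $g_\bw$ plus explicit correction terms. Their coefficients are the dimensions of the simple $\kk S_{2i}$-modules $D^{(i,i)}$, $i\ge1$. These modules do not exist in characteristic two, and then the conjecture is true (Theorem~\ref{thm:main}).
\item In every other characteristic, if $d_1,d_2\ge2$, the intersection cohomology functions do not even span an $\mathfrak{sl}_2$-module (Theorem~\ref{thm:only2}).
\item For $V_2\otimes V_2\otimes V_2$, neither the Euler obstructions nor the intersection cohomology functions in characteristic two span an $\mathfrak{sl}_2$-module (Theorem~\ref{thm:three}).
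\end{enumerate}
The positive results are confined to two factors and $q=1$. They do not give the extension to type ADE that Savage hoped for. The last two statements show that no choice of coefficient field makes the intersection cohomology of the components serve that purpose (Corollary~\ref{cor:ADE}).

The components are families of conormal varieties of Schubert varieties in Grassmannians. For the Schubert varieties themselves, Bressler, Finkelberg and Lunts \cite{BFL} proved that intersection cohomology in characteristic zero gives the Euler obstruction; see also \cite{MS}. Euler obstructions of determinantal varieties are computed in \cite{GGR,LR}. Our local models are the varieties of circular complexes studied by Strickland \cite{Str}. Their strata are nilpotent orbits of a cyclic quiver, whose intersection cohomology in characteristic zero is governed by affine Kazhdan--Lusztig polynomials \cite{Lus90}. Our use of the Fourier transform is modelled on the modular Springer correspondence \cite{Jut,AHJR}. The link between decomposition numbers and reducible characteristic cycles is due to Vilonen and Williamson \cite{VW}. The canonical basis of a tensor product does have a realization by perverse sheaves on a different space, that of quiver representations \cite{Zhe}.

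Section~\ref{sec:review} recalls the tensor product variety and the tools we need. Section~\ref{sec:circ} contains the local computations. They are applied to two factors in Section~\ref{sec:two}. Section~\ref{sec:three} treats generic $q$ and three factors.

All varieties are complex, and $q=1$ except in Proposition~\ref{prop:easy}. Sheaves have coefficients in a field $\kk$. The stalkwise Euler characteristic of a complex $K$ is written $\chi(K)$, and $\int f\,d\chi$ is the integral of a constructible function with respect to the Euler characteristic. For an irreducible variety $X$, with perverse intersection cohomology complex $\IC(X,\kk)$, put
\[
\theta_X=(-1)^{\dim X}\chi(\IC(X,\kk)).
\]
This function equals $1$ on the smooth locus of $X$.

\section{The Tensor Product Variety and Constructible Functions}\label{sec:review}

\subsection{The Variety and the Functions $g_\bw$}
Let $\bd=(d_1,\dots,d_k)$ have positive entries and let $\dim D=|\bd|=\sum d_i$. The variety $\tv(\bd)$ consists of a flag $0=D_0\subset\dots\subset D_k=D$ with $\dim D_i/D_{i-1}=d_i$, a subspace $W\subset D$, and an endomorphism $t$ of $D$, subject to
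\[
t(D_i)\subset D_{i-1},\qquad \im t\subset W\subset\ker t .
\]
For $U\subset D$ put $\alpha(U)_i=\dim (U\cap D_i)/(U\cap D_{i-1})$. The irreducible components are the closures of the sets $Z_\bw=\{\alpha(W)=\bw\}$, where $0\le w_i\le d_i$. With the flag suppressed from the notation, $\mathfrak{sl}_2$ acts on functions by
\[
Ef(W,t)=\int_{W\subset U\subset\ker t}f(U,t)\,d\chi,\qquad
Ff(W,t)=\int_{\im t\subset U\subset W}f(U,t)\,d\chi,
\]
where $\dim U=\dim W+1$ and $\dim U=\dim W-1$ respectively.

We recall $g_\bw$ from \cite[Proposition~2.6.1]{Sav}. Take a row of $k$ boxes, the $i$th containing $d_i-w_i$ up arrows followed by $w_i$ down arrows. Match down arrows with later up arrows as one matches brackets. The resulting set of arcs is $M(\bd,\bw)$. Write $S\le M(\bd,\bw)$ if $S$ is a subset of these arcs which contains every arc nested inside one of its members. Let $r^S_i$ be the number of left endpoints of $S$ in box $i$, and let $d_i-n^S_i$ be the number of right endpoints.

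Consider a point with $\alpha(W)=\bs$, $\alpha(\im t)=\br$ and $\alpha(\ker t)=\bn$. The function $g_\bw$ vanishes there unless $(\br,\bn)=(\br^S,\bn^S)$ for some $S\le M(\bd,\bw)$. In that case its value is
\begin{equation}\label{eq:g}
q^{\sum_{i<j}(r_is_j+s_in_j-s_is_j)}\,\kappa ,
\end{equation}
where $\kappa$ is the coefficient of the elementary tensor with index $\bs-\br$ in the canonical basis vector with index $\bw-\br$ of $\bigotimes_i V_{n_i-r_i}$. The span $\Tc(\bd)$ of the $g_\bw$ is isomorphic to $\bigotimes_iV_{d_i}$, and the $g_\bw$ correspond to the canonical basis \cite[Theorem~2.6.1]{Sav}. At $q=1$, Savage's conjecture is the equality
\begin{equation}\label{eq:conj}
\theta_{\overline{Z_\bw}}=g_\bw .
\end{equation}
He stated it for $\kk=\C$.

\subsection{Euler Obstructions and the Fourier Transform}\label{sec:tools}
The local Euler obstruction $\Eu_X$ \cite{Mac} equals $1$ on the smooth locus of $X$. Both $\Eu_X$ and $\theta_X$ are local invariants, unchanged on taking a product with a smooth variety. Every constructible function is uniquely a combination of the functions $\Eu_X$, with $X$ closed and irreducible. If $K$ is perverse, the coefficient of $\Eu_{\{x\}}$ in $\chi(K)$ is the dimension of the Morse group of $K$ at $x$. In particular it is nonnegative. This holds over any field; see \cite{KS,VW}.

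Let $V$ be a vector space and let $X\subset V$ be an irreducible cone of positive dimension. The theorem of Brasselet, L\^e and Seade \cite{BLS} says that, for a general linear form $\ell$,
\begin{equation}\label{eq:BLS}
\Eu_X(0)=\int_{\ell=1}\Eu_X\,d\chi .
\end{equation}
Hence the coefficient of $\Eu_{\{0\}}$ in a $\C^*$-invariant function $f$ is $f(0)-\int_{\ell=1}f\,d\chi$.

The Fourier--Sato transform, suitably shifted, is an equivalence from $\C^*$-conic constructible complexes on $V$ to those on $V^*$, and it is exact for the perverse $t$-structure. Let $Y$ be a subbundle of the trivial bundle with fibre $V$ over a smooth projective variety. Up to shift, the transform takes the direct image of $\kk_Y$ in $V$ to the direct image of $\kk_{Y^\perp}$ in $V^*$. These facts hold over any field \cite[\S\S3.7, 10.3]{KS}, \cite[\S2]{AHJR}.

For a conic perverse sheaf $K$, let $\Phi(K)$ be the local system obtained by restricting its transform to a sufficiently small dense open set. The functor $\Phi$ is exact, and has two further properties.
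\begin{itemize}
\item[(F1)] If $K$ is simple, then $\Phi(K)$ is zero or simple. In the second case it determines $K$.
\item[(F2)] The rank of $\Phi(K)$ is the coefficient of $\Eu_{\{0\}}$ in $\chi(K)$.
\end{itemize}
The first holds because the transform of $K$ is simple. For the second, put $f=\chi(K)$. The rank is the compactly supported Euler characteristic of $K$ on $\{\operatorname{Re}\ell\le0\}$, which is $f(0)-\int_{\ell=1}f\,d\chi$.

\section{Circular Complexes}\label{sec:circ}

\subsection{The Varieties $C(a,b)$}
Define
\[
C(a,b)=\{(A,B)\in\Hom(\C^a,\C^b)\oplus\Hom(\C^b,\C^a)\mid AB=0,\ BA=0\},
\]
and put $n=\min(a,b)$. The orbits of $GL_a\times GL_b$ are given by $\rk A=x$, $\rk B=y$ with $x+y\le n$. Their closures are
\[
C_{x,y}=\{(A,B)\in C(a,b)\mid \rk A\le x,\ \rk B\le y\}.
\]
The stabilizers are unit groups of endomorphism algebras, so they are connected. Thus the simple equivariant perverse sheaves are the $\IC(C_{x,y},\kk)$. The irreducible components are the $C_{x,y}$ with $x+y=n$. They are the conormal varieties of the rank strata of $\Hom(\C^a,\C^b)$ and have dimension $ab$.

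\begin{lemma}\label{lem:slice}
Near a point with ranks $(x',y')$, the variety $C(a,b)$ is the product of a smooth variety and $C(a-x'-y',b-x'-y')$. The point lies over the origin, and $C_{x,y}$ corresponds to $C_{x-x',y-y'}$.
\end{lemma}

\begin{proof}
Consider the open set on which a chosen $y'\times y'$ block $B_1$ of $B$ is invertible. Unique unipotent block row and column operations put $B$ in the form $\diag(B_1,B_2)$. Apply the same changes of basis to $A$. The equations then say that $A=\diag(0,A_2)$ with $(A_2,B_2)\in C(a-y',b-y')$. Repeat the argument with an $x'\times x'$ block of $A_2$.
\end{proof}

The next two propositions are symmetric under exchanging $A$ and $B$, so in proving them we assume $n=a\le b$. Write a linear form as
\[
\ell(A,B)=\tr(A'A)+\tr(B'B),\qquad A':\C^b\to\C^a,\quad B':\C^a\to\C^b .
\]
For general $\ell$, the map $A'B'$ has $n$ distinct nonzero eigenvalues $c_1,\dots,c_n$. Then $\C^b=\im B'\oplus\ker A'$, and in suitable bases
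\begin{equation}\label{eq:normal}
\ell(A,B)=\sum_{i=1}^n (A_{ii}+c_iB_{ii}).
\end{equation}

\subsection{The Euler Obstructions}

\begin{prop}\label{prop:Eu}
In $C(a,b)$ we have $\displaystyle \Eu_{C_{x,y}}(0)=\frac{n!}{x!\,y!\,(n-x-y)!}$.
\end{prop}

\begin{proof}
The claim is that $\Eu_{C_{x,y}}(0)$ is the coefficient of $u^xv^y$ in $(1+u+v)^n$. This is clear if $x=y=0$. Otherwise we use \eqref{eq:BLS} and induction on $n$.

Let $(\C^*)^b$ act diagonally on $\C^b$, and on $\C^a$ through its first $a$ coordinates. This torus preserves \eqref{eq:normal}, so the integral in \eqref{eq:BLS} may be taken over its fixed points. These are the pairs of diagonal matrices with $A_{ii}B_{ii}=0$ for all $i$.

Prescribe the $x'$ nonzero entries of $A$ and the $y'$ nonzero entries of $B$, and put $s=x'+y'>0$. The resulting part of $\{\ell=1\}$ is isomorphic to $\{z\in(\C^*)^s\mid\sum z_i=1\}$, which has Euler characteristic $(-1)^{s-1}$. By Lemma~\ref{lem:slice} and induction, the value of $\Eu_{C_{x,y}}$ on it is the coefficient of $u^xv^y$ in $u^{x'}v^{y'}(1+u+v)^{n-s}$. So the integral is the coefficient of $u^xv^y$ in
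\[
\sum_{s=1}^n(-1)^{s-1}\binom ns(u+v)^s(1+u+v)^{n-s}=(1+u+v)^n-1 .\qedhere
\]
\end{proof}

\subsection{Intersection Cohomology}
The simple $\kk S_n$-modules $D^\lambda$ are indexed by the regular partitions of $n$. In characteristic $p>0$ these are the partitions with no part repeated $p$ times, and in characteristic zero every partition is regular. Put $\delta_0=1$, and for $i\ge1$ put
\[
\delta_i=\begin{cases}\dim D^{(i,i)}&\text{if }\ch\kk\ne2,\\ 0&\text{if }\ch\kk=2.\end{cases}
\]
In characteristic zero, $\delta_i$ is the $i$th Catalan number.

\begin{prop}\label{prop:IC}
If $x+y=n$, then
$\displaystyle \theta_{C_{x,y}}=\sum_{i=0}^{\min(x,y)}\delta_i\,\Eu_{C_{x-i,y-i}}$.
\end{prop}

The proof uses two lemmas. The eigenvalues $c_i$ have monodromy group $S_n$, so we may regard $\kk S_n$-modules as local systems on the set of general $\ell$. Let $M^y$ be the permutation module on the subsets of $\{1,\dots,n\}$ of size $y$.

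Let $Y_{y,z}$ be the variety of quadruples $(U,U',A,B)$, where $U\subset\C^a$ has dimension $y$, $U'\subset\C^b$ has dimension $z$, and
\[
\im B\subset U\subset\ker A,\qquad \im A\subset U'\subset\ker B .
\]
It is a vector bundle over a product of Grassmannians. Let $K_{y,z}$ be the direct image in $C(a,b)$ of its constant sheaf. By a \emph{constituent} of $K_{y,z}$ we mean a composition factor of one of its perverse cohomology sheaves.

\begin{lemma}\label{lem:fourier}
If $0\le z-y\le b-a$, the nonzero $\Phi(L)$, for $L$ a constituent of $K_{y,z}$, are exactly the composition factors of $M^y$. Otherwise all $\Phi(L)$ vanish.
\end{lemma}

\begin{proof}
The bundle $Y_{y,z}^\perp$ is defined by $A'U'\subset U$ and $B'U\subset U'$. For general $\ell$, these conditions say that $U$ is a sum of $y$ eigenlines of $A'B'$ and that
\[
B'U\subset U'\subset B'U\oplus\ker A' .
\]
The fibre is therefore empty unless $0\le z-y\le b-a$. In that range, the part of $Y_{y,z}^\perp$ over the general $\ell$ is a Grassmannian bundle over the covering which parametrizes sets of $y$ eigenvalues. The cohomology sheaves of its direct image are direct sums of copies of $M^y$. Now use the exactness of the Fourier transform.
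\end{proof}

\begin{lemma}\label{lem:rank}
Let $x+y=n$. Then $\Phi(\IC(C_{x,y},\kk))$ is zero if $x\ne y$, and has rank $\delta_x$ if $x=y$.
\end{lemma}

\begin{proof}
Write $L_{x,y}=\IC(C_{x,y},\kk)$. For any $x'+y'\le n$, the variety $Y_{y',x'}$ maps birationally onto $C_{x',y'}$, since generically $U=\im B$ and $U'=\im A$. So $L_{x',y'}$ is a constituent of $K_{y',x'}$, and Lemma~\ref{lem:fourier} gives
\begin{equation}\label{eq:bound}
\Phi(L_{x',y'})\ne0\ \Longrightarrow\ x'\ge y'\text{ and $\Phi(L_{x',y'})$ is a factor of }M^{y'} .
\end{equation}
This settles the case $x<y$.

Since $x+y=a$, the variety $Y_{y,b-y}$ also maps birationally onto $C_{x,y}$, with $U'=\ker B$ generically. If $x>y$, then $(b-y)-y>b-a$, so again $\Phi(L_{x,y})=0$.

There remains $x=y=j$ and $n=2j$. The case $j=0$ is trivial, so let $j\ge1$. For $y'\le j$, the module $M^{y'}$ has a filtration by the Specht modules $S^{(n-i,i)}$ with $i\le y'$. Each $S^\lambda$ contains $D^\lambda$ if $\lambda$ is regular, and its other composition factors have labels strictly dominating $\lambda$ \cite[\S\S12, 17]{Jam}. Thus the factors of $M^{y'}$ are exactly the $D^{(n-i,i)}$ with $i\le y'$ and $(n-i,i)$ regular.

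Suppose $\Phi(L_{j,j})$ were a factor of $M^{j-1}$. By Lemma~\ref{lem:fourier} and (F1), $L_{j,j}$ would be a constituent of $K_{j-1,j-1}$. This is impossible, because $K_{j-1,j-1}$ is supported on $C_{j-1,j-1}$. Hence $\Phi(L_{j,j})$ is zero or $D^{(j,j)}$. In characteristic two, $(j,j)$ is not regular, so $\Phi(L_{j,j})=0$.

In any other characteristic $D^{(j,j)}$ is a factor of $M^j$. It therefore equals $\Phi(L_{x',y'})$ for some constituent $L_{x',y'}$ of $K_{j,j}$. The support of $K_{j,j}$ gives $x',y'\le j$, and \eqref{eq:bound} gives $x'\ge y'=j$. So $\Phi(L_{j,j})=D^{(j,j)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:IC}]
Expand $\theta_{C_{x,y}}$ in the functions $\Eu_{C_{x',y'}}$. By Lemma~\ref{lem:slice}, the coefficient of $\Eu_{C_{x',y'}}$ equals the coefficient of $\Eu_{\{0\}}$ in $\theta_X$, where $X$ is the component $C_{x-x',y-y'}$ of $C(a-x'-y',b-x'-y')$. By (F2) and Lemma~\ref{lem:rank}, it vanishes unless $x-x'$ and $y-y'$ have a common value $i$. In that case it is $(-1)^{\dim X}\delta_i$, and $\dim X=2i(b-x'-y')$ is even.
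\end{proof}

\section{Geometric Realization of the Canonical Basis for Two Factors}\label{sec:two}

\subsection{The Local Structure of $\tv(d_1,d_2)$}
Let $\bd=(d_1,d_2)$ and fix $\bw=(w_1,w_2)$. Put
\[
m=\min(w_1,d_2-w_2),\qquad h=\min(w_1,\,w_2,\,d_1-w_1,\,d_2-w_2).
\]
For $0\le i\le h$, define the $GL(D)$-orbit closure
\[
Z^{(i)}_\bw=\{\dim W=|\bw|,\quad \dim(W\cap D_1)\ge w_1+i,\quad \rk t\le m-i\}.
\]
To a point with $\dim W=|\bw|$ we attach the integers
\begin{equation}\label{eq:jl}
j=\dim(W\cap D_1)-w_1,\qquad l=m-\rk t .
\end{equation}

\begin{lemma}\label{lem:local}
We have $\overline{Z_\bw}=Z_\bw^{(0)}$. Near a point of this component, $\tv(\bd)$ is the product of a smooth variety and some $C(a,b)$ with $\min(a,b)=j+l$. The point lies over the origin, and $Z_\bw^{(i)}$ corresponds to $C_{j-i,l-i}$.
\end{lemma}

\begin{proof}
The projection to $D_1$ is a locally trivial fibration, so fix $D_1$. Let $(W_0,t_0)$ be any point with $\dim W_0=|\bw|$. Choose a decomposition
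\[
D=P\oplus P'\oplus Q\oplus Q',\qquad D_1=P\oplus P',\qquad W_0=P\oplus Q' .
\]
Then $\dim P=w_1+j$ and $\dim Q=d_2-w_2+j$.

A subspace $W$ near $W_0$ is the graph of a map $P\oplus Q'\to P'\oplus Q$. Let $A:P\to Q$ be the corresponding block of that map. Then $W\cap D_1\cong\ker A$ and $D/(W+D_1)\cong\operatorname{coker}A$. To give $t$ is to give a map $D/(W+D_1)\to W\cap D_1$, that is, a map $B:Q\to P$ with $AB=0$ and $BA=0$. The other blocks are free. So this chart is the product of an affine space and $C(\dim P,\dim Q)$, with
\[
\dim(W\cap D_1)=w_1+j-\rk A,\qquad \rk t=\rk B .
\]
In it, $Z_\bw$ is given by $\rk A=j$. Since $\min(\dim P,\dim Q)=m+j$, its closure is $C_{j,m}$ if $j\ge0$ and is empty otherwise. This proves the first assertion. The rest follows from Lemma~\ref{lem:slice}, applied at a point with ranks $(0,m-l)$.
\end{proof}

\subsection{The Basis $\{g_\bw\}$}

\begin{lemma}\label{lem:g}
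At a point of $\overline{Z_\bw}$, the function $g_\bw$ has the value $\binom{j+l}{j}$.
\end{lemma}

\begin{proof}
Let $u_s$ be the image of a highest weight vector under the divided power $F^{(s)}$. The canonical basis vector of $V_{e_1}\otimes V_{e_2}$ with index $(s_1,s_2)$ is $F^{(s_2)}(u_{s_1}\otimes u_0)$ if $s_1+s_2\le e_2$, and is $E^{(e_1-s_1)}(u_{e_1}\otimes u_{s_2})$ if $s_1+s_2\ge e_2$ \cite{Lus92,FK}. At $q=1$ both expressions expand to
\[
\sum_{j}\binom{\min(s_1,e_2-s_2)+j}{j}\,u_{s_1+j}\otimes u_{s_2-j}.
\]
The diagram $M(\bd,\bw)$ consists of $m$ nested arcs. A point with $\rk t=r\le m$ has $\br=(r,0)$ and $\bn=(d_1,d_2-r)$, which are the data of the $r$ innermost arcs. Apply \eqref{eq:g} with $e_i=d_i-r$ and $(s_1,s_2)=(w_1-r,w_2)$. The minimum above is then $m-r=l$.
\end{proof}

We come to the main result.

\begin{theorem}\label{thm:main}
Let $\bd=(d_1,d_2)$. For every $\bw$ and every field $\kk$,
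\[
g_\bw=\Eu_{\overline{Z_\bw}},\qquad
\theta_{\overline{Z_\bw}}=g_\bw+\sum_{i=1}^{h}\delta_i\,\Eu_{Z_\bw^{(i)}} .
\]
Thus \eqref{eq:conj} holds if and only if $\ch\kk=2$ or $h=0$. In characteristic two, the functions $\theta_{\overline{Z_\bw}}$ span a module isomorphic to $V_{d_1}\otimes V_{d_2}$ and form its canonical basis.
\end{theorem}

\begin{proof}
All the functions vanish off $\overline{Z_\bw}$. At a point of $\overline{Z_\bw}$, use the model of Lemma~\ref{lem:local}. Proposition~\ref{prop:Eu} gives $\Eu_{\overline{Z_\bw}}=\binom{j+l}{j}$, which equals $g_\bw$ by Lemma~\ref{lem:g}. Proposition~\ref{prop:IC} gives the second formula, since the point lies on $Z^{(i)}_\bw$ exactly when $i\le\min(j,l)$. The remaining assertions follow from the linear independence of Euler obstructions and \cite[Theorem~2.6.1]{Sav}.
\end{proof}

Explicitly, at a point with invariants \eqref{eq:jl},
\[
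\theta_{\overline{Z_\bw}}=\sum_{i=0}^{\min(j,l)}\delta_i\,\frac{(j+l)!}{(j-i)!\,(l-i)!\,(2i)!}.
\]
The first correction occurs for $\bd=(2,2)$ and $\bw=(1,1)$. The singularity is $C_{1,1}\subset C(2,2)$. Its points are the pairs in which $A$ and the adjugate of $B$ are multiples of one matrix of rank one. It is thus the cone over the Segre embedding of $\mathbb P^1\times\mathbb P^1\times\mathbb P^1$. At the vertex, $\theta$ equals $2$ in characteristic two and $3$ otherwise.

One might hope to save the conjecture in other characteristics by replacing $\Tc(\bd)$ with a different space of functions. This is not possible.

\begin{theorem}\label{thm:only2}
If $d_1,d_2\ge2$ and $\ch\kk\ne2$, the span of the functions $\theta_{\overline{Z_\bw}}$ is not stable under $E$.
\end{theorem}

\begin{proof}
Let $f_s$ be the characteristic function of the smooth subvariety on which $\dim W=s$, $W\subset D_1$ and $t=0$. Theorem~\ref{thm:main} gives $\theta_{\overline{Z_{(1,1)}}}=g_{(1,1)}+f_2$. It also gives $\theta_{\overline{Z_\bw}}=g_\bw$ when $|\bw|=1$, so $Eg_{(1,1)}$ lies in the span. If the span were stable, it would contain $Ef_2=(d_1-1)f_1$. This function is nonzero but vanishes at the general point of every component, so it is not in the span.
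\end{proof}

\section{Generic $q$ and Three Factors}\label{sec:three}

\subsection{A Smooth Component}

\begin{prop}\label{prop:easy}
Let $\bw=(1,0,\dots,0)$. For generic $q$, Savage's conjecture fails for $\bw$ whenever $k\ge2$. At $q=1$, the equality \eqref{eq:conj} fails for $\bw$ whenever $k\ge3$, for every $\kk$.
\end{prop}

\begin{proof}
A point of $Z_\bw$ is a flag, a line $W\subset D_1$ and an arbitrary $t\in\Hom(D/D_1,W)$. So $Z_\bw$ is closed and smooth over any ground field, and the conjecture predicts that $g_\bw$ is constant on it.

The diagram $M(\bd,\bw)$ has one arc, joining the first two boxes. By \eqref{eq:g}, the value of $g_\bw$ is $q^{|\bd|-d_1}$ where $t=0$, and $q^{|\bd|-d_1-1}$ where $t(D_2)\ne0$. If $k\ge3$, there are also points with $t\ne0$ and $t(D_2)=0$, and $g_\bw$ vanishes at these.
\end{proof}

Together with Theorem~\ref{thm:main}, this decides the conjecture for every $\bd$. For $k\ge2$, the equality \eqref{eq:conj} holds for all $\bw$ if and only if $k=2$ and either $\ch\kk=2$ or $\min(d_1,d_2)=1$.

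\subsection{A Toric Singularity}
The failure for $k\ge3$ just described comes from the way $g_\bw$ is extended by zero. There is a second obstruction which does not depend on that choice.

\begin{theorem}\label{thm:three}
Let $\bd=(2,2,2)$. The span of the functions $\Eu_{\overline{Z_\bw}}$ is not stable under $F$. If $\ch\kk=2$, neither is the span of the functions $\theta_{\overline{Z_\bw}}$.
\end{theorem}

Put $Z=\overline{Z_{(1,1,1)}}$. Choose a basis $p_1,p_2,p_0,q_0,q_1,q_2$ of $D$, and let $z\in\tv(\bd)$ be the point with
\[
D_1=\langle p_1,p_2\rangle,\qquad W=\langle p_1,p_2,p_0\rangle,\qquad D_2=W+\langle q_0\rangle,
\]
where $t(q_1)=p_1$ and $t$ kills the other basis vectors.

Let $e_1,\dots,e_5$ be the standard basis of $\mathbb R^5$ and put $e_i'=\frac12(e_1+\dots+e_5)-e_i$. Let $\Sigma$ be the affine toric variety of the semigroup generated by these ten vectors. We need two lemmas.

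\begin{lemma}\label{lem:toric}
Near $z$, the variety $Z$ is the product of a smooth variety and $\Sigma$, with $z$ lying over the origin.
\end{lemma}

\begin{proof}
Fix the flag. Then $Z$ becomes the conormal variety of the Schubert variety
\[
X=\{W\mid \dim W=3,\ W\cap D_1\ne0,\ W+D_2\ne D\}
\]
by \cite[Section~2.1]{Sav}. Write $W$ as the graph of a map $\langle p_1,p_2,p_0\rangle\to\langle q_1,q_2,q_0\rangle$ with matrix $\left(\begin{smallmatrix}A&\gamma\\ \rho&*\end{smallmatrix}\right)$, where $A$ is $2\times2$. In this chart, $X$ is defined by requiring the first two columns, and the first two rows, to have rank at most one. The entry $*$ is free and we discard it. A general point of $X$ then has
\[
A=uv,\qquad \rho=\lambda v,\qquad \gamma=\mu u,
\]
with $u$ a column, $v$ a row and $\lambda,\mu$ scalars. The covector $\tr(B\,dA)+d\rho\,\sigma+\tau\,d\gamma$ is conormal there exactly when
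\[
vB+\mu\tau=0,\qquad Bu+\lambda\sigma=0,\qquad v\sigma=0,\qquad \tau u=0 .
\]
This conormal variety is irreducible of dimension $8$. At $z$ we have $B=\diag(1,0)$ and all other coordinates vanish.

By the action of $GL_2\times GL_2$, the open set $B_{11}\ne0$ is the product of $\C^*\times\C^2$ and the slice on which $B=\diag(1,B_{22})$. The slice is irreducible of dimension $5$. For nonzero $u_2,v_2,\lambda,\mu,\sigma_1,\tau_1$, put $c=\lambda\mu\sigma_1\tau_1$. On the slice the equations have the solution
\[
u_1=-\lambda\sigma_1,\quad v_1=-\mu\tau_1,\quad
\sigma_2=\frac{c}{\lambda v_2},\quad \tau_2=\frac{c}{\mu u_2},\quad B_{22}=-\frac{c}{u_2v_2}.
\]
Set $(b_1,\dots,b_5)=(\rho_2,\gamma_2,\sigma_1,\tau_1,-B_{22})$. Then $c^2=b_1\cdots b_5$, and
\begin{gather*}
(\sigma_2,\ \tau_2,\ -\rho_1,\ -\gamma_1,\ A_{22})=(c/b_1,\dots,c/b_5),\\
A_{11}=c,\qquad A_{12}=-b_1b_3,\qquad A_{21}=-b_2b_4 .
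\end{gather*}
The functions $b_1,\dots,b_4,c$ are independent, so these solutions are dense in the slice. Its coordinate ring is therefore generated by the monomials $b_i$ and $c/b_i$, whose exponents are $e_i$ and $e_i'$.
\end{proof}

\begin{lemma}\label{lem:two}
We have $\Eu_\Sigma(0)=2$. If $\ch\kk=2$, then $\theta_\Sigma(0)\le2$.
\end{lemma}

\begin{proof}
We first examine $\Sigma\setminus\{0\}$. Modulo $e_5'$, the semigroup is free on $e_1,\dots,e_4$. Modulo $e_5$, it is generated by the $e_i$ and $e_i'$ with $i\le4$. These form the vertices of a cube, and give the cone over the Segre embedding of $(\mathbb P^1)^3$. By symmetry, $\Sigma\setminus\{0\}$ is smooth except along the five orbits belonging to the rays $\mathbb R_{\ge0}e_i$. Along those, its transversal singularity is $C_{1,1}\subset C(2,2)$, and $\Eu_\Sigma=2$.

The formula of Matsui and Takeuchi \cite{MT} states that
\[
\Eu_\Sigma(0)=\sum_\Delta(-1)^{\dim\Delta-1}\,\operatorname{Vol}(\Delta)\,\Eu_\Sigma(O_\Delta).
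\]
Here $\Delta$ runs over the nonzero faces of the cone, and $O_\Delta$ is the corresponding orbit. The number $\operatorname{Vol}(\Delta)$ is the lattice-normalized volume of the part of $\Delta$ outside the convex hull of the nonzero elements of the semigroup.

Our cone is $\{x\mid x_i+x_j\ge0\text{ for }i\ne j\}$, and the lattice contains $\Z^5$ with index $2$. Inside the cone, the convex hull is defined by $\sum x_j\ge1$ and $x_i+\sum x_j\ge1$ for all $i$. Its complement consists of six simplices with apex $0$. One is spanned by the $e_j$ and has volume $2$. The others are spanned by one $e_i'$ and the $e_j$ with $j\ne i$, and have volume $1$. The whole cone thus has $\operatorname{Vol}=7$.

Each of the $10$ facets $x_i+x_j=0$ is the cone over a triangular bipyramid with apices $e_i'$ and $e_j'$, and has $\operatorname{Vol}=2$. Every smaller face is spanned by at most two $e_j$ and at most one $e_i'$, with distinct indices, and has $\operatorname{Vol}=1$. There are $10$ such faces of dimension one, $30$ of dimension two and $30$ of dimension three. Hence
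\[
\Eu_\Sigma(0)=(5\cdot2+5)-30+30-20+7=2 .
\]

In characteristic two, Proposition~\ref{prop:IC} gives $\theta_\Sigma=\Eu_\Sigma$ away from the origin. So $\chi(\IC(\Sigma,\kk))=-\Eu_\Sigma+N\Eu_{\{0\}}$, and $N\ge0$ by Section~\ref{sec:tools}. As $\dim\Sigma=5$, we get $\theta_\Sigma(0)=2-N\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $\{f_\bw\}$ be either of the two families, and put $f=f_{(1,1,0)}$. A point lies on $\overline{Z_{(1,1,0)}}$ exactly when $W\subset D_2$ and $(D_1,W,t|_{D_2})$ lies on the component $\overline{Z_{(1,1)}}$ of the variety $\tv(2,2)$ formed from $D_2$. The extensions of $t|_{D_2}$ to a map $D\to W$ form an affine space of constant dimension. By Theorem~\ref{thm:main}, $f$ equals $2$ where $W=D_1$ and $t(D_2)=0$, and equals $1$ elsewhere on its component.

The function $Ff$ vanishes unless $\rk t\le2$, $W\cap D_1\ne0$ and $\dim(W\cap D_2)\ge2$. The last two conditions leave the components indexed by
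\[
(1,1,1),\qquad(1,2,0),\qquad(2,0,1),\qquad(2,1,0).
\]
At a general point of the fourth, $\rk t=3$. At general points of the other three, $\rk t=2$, so that $Ff(W,t)=f(\im t,t)$. On the first this value is $1$. On the second it is $0$, since $\im t\cap D_1=0$. On the third it is $0$, since $t|_{D_2}$ has rank two.

If the span were stable under $F$, these general values would force $Ff=f_{(1,1,1)}$. At $z$, the planes between $\im t$ and $W$ form a projective line. The function $f$ equals $2$ at the point $D_1$ of this line and $1$ at all its other points. Thus $Ff(z)=3$. But $f_{(1,1,1)}(z)\le2$ by Lemmas~\ref{lem:toric} and~\ref{lem:two}.
\end{proof}

\subsection{Other Lie Algebras}

\begin{cor}\label{cor:ADE}
Let $\mathfrak g$ be a symmetric Kac--Moody algebra and $\kk$ a field. There is a tensor product variety for $\mathfrak g$, with at most three factors, on which the functions $\theta_Z$ of the irreducible components $Z$ do not span a $\mathfrak g$-module under the convolution operators.
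\end{cor}

\begin{proof}
Fix a vertex $i$, and give each factor the highest weight $2\omega_i$. Consider the part of the tensor product variety where the dimension vector is supported at $i$. It is a union of connected components, and is the $\mathfrak{sl}_2$ variety studied above, up to the choice of whether the flag is fixed. The operators $E_i$ and $F_i$ act on it as $E$ and $F$. Apply Theorem~\ref{thm:only2} if $\ch\kk\ne2$, and Theorem~\ref{thm:three} if $\ch\kk=2$.
\end{proof}

\end{document}
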